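# Termination of the Overtone Sequence of the Extreme Regular Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full quasinormal spectrum of massless scalar and Dirac fields around Bronnikov's extreme regular black holes, including those with de Sitter and Minkowski cores. We prove that every multipole has only finitely many quasinormal modes. The missing scalar overtones lie behind the branch cut, and we obtain an analytic formula for them. When the regularization length $a$ tends to zero, the number of scalar modes grows as $c_k(M/a)^3$. The constant $c_k$ does not depend on the multipole and is fixed by one Stokes multiplier. The number of Dirac modes stays bounded in the same limit.

## I. Introduction

Quasinormal modes (QNMs) are the damped oscillations of a perturbed black hole [1]. For each multipole of the Schwarzschild solution they form an infinite sequence of overtones. The lowest ones are set by the potential barrier, while the highly damped ones depend on the central singularity [2,3].

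Extreme black holes need a separate treatment, since both the horizon and infinity produce a branch cut along the negative imaginary frequency axis. A rigorous theory of QNMs for the extreme Reissner–Nordström solution was developed in [4]. Complex WKB analysis gives an infinite sequence with $\operatorname{Re}\omega\to\ln 3/(8\pi M)$ [3,5], in agreement with numerical results [6]. An infinite Dirac sequence was predicted in [7]. Gravitational modes on the continuation through the cut were recently found numerically [8].

High overtones of regular black holes have been studied by asymptotic matching [9,10]. Lan and Wang [10] pointed out that the relevant points are the complex singularities of the metric, and that for the Bardeen solution the potential there is weaker than an inverse square. It has also been argued that an asymptotically purely damped spectrum is a signature of regularity [11]. These works look for the asymptotics of an infinite sequence of modes.

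Here we consider the black holes of [12], which are both extreme and regular. Skvortsova computed their fundamental scalar and Dirac modes by WKB and time-domain methods [13], and later included a scalar mass [14]. She found that the regularization changes these modes only moderately. We show that its effect on the whole spectrum is qualitative: **for every $a>0$ the overtone sequence ends**. We also determine where the remaining scalar overtones go and how many modes survive as $a\to0$. To our knowledge these results are new. No numerical input is used.

The metric and the wave equations are given in Sec. II. Sections III and IV set up the two tools, a complex tortoise coordinate and an integral equation. Finiteness of the spectrum is proved in Sec. V. Sections VI and VII contain the overtone formula and the counting formula, and Sec. VIII lists open problems.

## II. Extreme regular black holes

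We set $M=1$. The metrics of [12] are

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=\Big(1-\frac1R\Big)^2,\qquad R=r\Big(1+\frac{a^2}{r^2}\Big)^{\frac{k+1}{2}}. \tag{1}
$$

The core is de Sitter for $k=2$ and Minkowski for $k=3$. We allow any real $k\ge2$ and write

$$
\delta=\frac1{k+2}.
$$

For $a<a_{\max}=k^{k/2}(k+1)^{-(k+1)/2}$ the event horizon $r_+>\sqrt k\,a$ is a double zero of $f$. The case $a=0$ is the extreme Reissner–Nordström solution.

With the tortoise coordinate $dx=dr/f$, both fields obey [1,13]

$$
\Psi''+(\omega^2-V)\Psi=0, \tag{2}
$$

where primes on $\Psi$ and $W$ denote $d/dx$. The scalar potential, for $\ell=0,1,\dots$, is

$$
V=\frac{\ell(\ell+1)f}{r^2}+\frac1r\frac{d^2r}{dx^2}
=\frac{\ell(\ell+1)(1-R)^2}{R^2r^2}-\frac{2(1-R)^3R_r}{R^5r}, \tag{3}
$$

with $R_r=dR/dr$. For the Dirac field put $\kappa=\ell+\frac12=1,2,\dots$ and $W=\kappa\sqrt f/r$. One of the two isospectral potentials is

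$$
V=W^2+W'=\frac{\kappa^2(1-R)^2}{R^2r^2}+\frac{\kappa(1-R)^2R_r}{R^4r}+\frac{\kappa(1-R)^3}{R^3r^2}. \tag{4}
$$

For $\operatorname{Im}\omega>0$, let $\Psi_\pm\simeq e^{\pm i\omega x}$ at $x\to\pm\infty$, and define the Jost function

$$
D(\omega)=\frac{\Psi_-\Psi_+'-\Psi_-'\Psi_+}{2i\omega}. \tag{5}
$$

We show below that $D$ continues to the plane cut along the negative imaginary axis, called the *physical sheet*. The QNMs are its zeros there.

The operator $-\partial_x^2+V$ is non-negative, and flux conservation gives $|D|\ge1$ for real $\omega\neq0$. Hence all QNMs have $\operatorname{Im}\omega<0$. Since $D(-\bar\omega)=\overline{D(\omega)}$, it suffices to consider $\operatorname{Re}\omega\ge0$. We denote by $N_\ell(a)$ the number of these zeros, counted with multiplicity and including any on the right edge of the cut.

We fix $a_0<a_{\max}$. Except in Sec. VI, all constants are uniform in $0\le a\le a_0$.

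## III. Complex tortoise coordinate

### A. A conformal map

Put $\rho=r/a$ and $w=R/a=\rho(1+\rho^{-2})^{(k+1)/2}$. Let the curve $\mathcal C$ consist of the real rays $|\rho|\ge\sqrt k$, the arc

$$
\rho=\Big(\frac{\sin k\alpha}{\sin\alpha}\Big)^{1/2}e^{i(k+1)\alpha/2},\qquad 0\le\alpha\le\frac{\pi}{k+1},
$$

which joins $\sqrt k$ to $i$, and the mirror image of this arc under $\rho\to-\bar\rho$. On the arc $1+\rho^{-2}=e^{-i\alpha}\sin[(k+1)\alpha]/\sin k\alpha$, so that

$$
w=\Big(\frac{\sin k\alpha}{\sin\alpha}\Big)^{1/2}\Big(\frac{\sin(k+1)\alpha}{\sin k\alpha}\Big)^{(k+1)/2}.
$$

Both ratios of sines decrease with $\alpha$, because $t\cot t$ decreases on $(0,\pi)$. Thus $\mathcal C$ is a graph over the real axis, with finite slope except at $\pm\sqrt k$. Along it $w$ is real, increases from $-\infty$ to $+\infty$, and vanishes at $\rho=i$.

The region $G$ above $\mathcal C$ lies in $|\rho|>1$, and $w=\rho+O(1/\rho)$ at infinity. By the argument principle, $w$ maps $G$ conformally onto the upper half-plane. In $\bar G$ we have $|w|\le C|\rho|$, and the derivative

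$$
R_r=\frac{dw}{d\rho}=(1+\rho^{-2})^{(k-1)/2}(1-k\rho^{-2})
$$

is bounded.

For $s>0$, the bounded harmonic function $\operatorname{Re}[\rho(w+s)-\rho(w)]$ has positive boundary values. It follows that $\operatorname{Re}\rho_w>0$ in the upper half-plane, where $\rho_w=d\rho/dw$. Therefore

$$
\zeta=\int_i^\rho w^2\,d\rho=w^3\int_0^1t^2\rho_w(tw)\,dt \tag{6}
$$

vanishes in the closed half-plane only at $w=0$. For real $w$ this uses the strict increase of $\operatorname{Re}\rho$ along $\mathcal C$. The limiting forms are

$$
|\zeta|\asymp|w|^2|\rho-i|\asymp|\rho-i|^{k+2}\quad(w\to0),\qquad \zeta\simeq w^3/3\quad(w\to\infty). \tag{7}
$$

### B. The slit plane

In $a\bar G$ the function $f$ vanishes only at $r_+$ and is infinite only at $ia$. For $a=0$ we replace $aG$ by the upper half-plane. The coordinate $x(r)$ is single-valued in this region. We take it real for $r>r_+$ and fix the additive constant by

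$$
x(ia)=i\beta,\qquad \beta\in\mathbb R .
$$

At infinity $x=r+2\ln r+\text{const}+O(1/r)$. Integrating $1/f$ along $r=iy$ then gives

$$
\beta=\pi+a+\int_a^\infty\frac{1+3q^2}{(1+q^2)^2}\,dy,\qquad q=y\Big(1-\frac{a^2}{y^2}\Big)^{\frac{k+1}2}. \tag{8}
$$

In particular $\beta>\pi$, and $\beta\to2\pi$ as $a\to0$.

At the horizon, $x$ has a simple pole and a logarithmic term. The expansions at infinity and at the horizon can be inverted in the *far sectors* $|x|\ge X$, $|\arg(\pm x)|\le7\pi/8$, where $X>2\beta$ is large. In these sectors

$$
V=\frac{p_\pm(p_\pm+1)}{x^2}+O\Big(\frac{\ln|x|}{|x|^3}\Big),\qquad p_\pm\ge0. \tag{9}
$$

With $g=r_+R_r(r_+)$, the scalar field has $p_+=\ell$ and $p_-(p_-+1)=\ell(\ell+1)/g^2$. The Dirac field has $p_+=\kappa-1$ and $p_-=\kappa/g$.

**Lemma.** *The function $r(x)$ is analytic in the slit plane $\Sigma=\mathbb C\setminus\{iy:|y|\ge\beta\}$. It maps the upper half of $\Sigma$ into $aG$, and $r(iy)\to ia$ as $y\uparrow\beta$.*

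*Proof.* For real $\xi$, solve $dr/dy=if(r)$ with initial value $r(\xi)$. The trajectory enters $aG$, and along it $x=\xi+iy$. It cannot approach $r_+$ or infinity at finite $y$, because $|x|\to\infty$ there.

At every boundary point other than $r_+$ and $ia$, the function $f$ is analytic and positive. The velocity $if$ points straight up, so a trajectory could reach such a point only from outside $aG$. Hence a trajectory can end only at $ia$, which requires $\xi=0$ and $y=\beta$.

The trajectory with $\xi=0$ does end. Otherwise $r(x)$ would be analytic in the whole upper half-plane and would agree with both local inverses on the overlap of the far sectors. One of these is close to infinity and the other to $r_+$, which is a contradiction. Analytic dependence on $\xi$ and reflection in the real axis complete the proof. ∎

### C. The potential near the tip of a slit

Let $z=x-i\beta$. For small $|R|$, integration by parts gives

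$$
z=a^3\int_0^w\frac{d\zeta(t)}{(1-at)^2}=a^3\zeta(w)\,[1+O(R)], \tag{10}
$$

since $|\zeta(t)|\le C|\zeta(w)|$ on the segment $[0,w]$. By (7), it follows that $c|R|^3\le|z|\le C|R|^2$ whenever $|R|\le R_0$, for a small fixed $R_0$.

Choose $z_0<cR_0^3$. The slit disc $|z|<z_0$ is connected, contains points with $|R|<R_0$, and contains no point with $|R|=R_0$. So (10) holds throughout this disc, and $R=O(|z|^{1/3})$ there.

Define

$$
P=-\frac{2\zeta^2}{w^5\rho}\frac{dw}{d\rho}=\frac{\zeta^2}{\rho}\frac{d^2\rho}{d\zeta^2}.
$$

By (7), $|P|\le C\min(1,|\zeta|^\delta)$, and $P\to-2/9$ as $w\to\infty$. Also $z/(Rr)=O(R)$. Substituting into (3) and (4), we find for $|z|<z_0$

$$
z^2V=O\big((\ell+1)|z|^{1/3}+(\ell+1)^2|z|^{2/3}\big)+
\begin{cases}P,&\text{scalar},\\ 0,&\text{Dirac}.\end{cases} \tag{11}
$$

For $a=0$ one reads $P=-2/9$.

In the rest of the upper half of $\Sigma$, both $|R|$ and $|r/R|$ are bounded below. Equations (3) and (4), together with the far-sector expansions, then give

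$$
|V|\le C(\ell+1)^2|z|^{-2},\qquad |z|\ge z_0. \tag{12}
$$

## IV. Integral-equation method

Let the contour $\gamma_\varepsilon$ run from $0$ to $\varepsilon$, then vertically to $\varepsilon+iX$, and then to infinity in the direction $e^{3\pi i/4}$. Its last part lies in the far sector. Writing $\Psi_+=e^{i\omega x}m_+$, we solve

$$
m_+(x)=1+\int_x^\infty\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,V(y)\,m_+(y)\,dy \tag{13}
$$

along $\gamma_\varepsilon$.

For fixed $\varepsilon$, the iteration converges locally uniformly in $-3\pi/4<\arg\omega<\pi/4$. For $0<\arg\omega<\pi/4$ the contour can be turned back to the real axis. Hence (13) gives the analytic continuation of $\Psi_+$, independently of $\varepsilon$.

Let $m_-$ solve the same equation with $V(-x)$ in place of $V(x)$. Since $V(-x)=\overline{V(-\bar x)}$, this potential obeys the same bounds. At $x=0$,

$$
D=m_+m_-+\frac{m_-m_+'+m_+m_-'}{2i\omega}. \tag{14}
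$$

Now let $|\omega|$ be large, with $\operatorname{Im}\omega\le0$ and $\operatorname{Re}\omega\ge-Y$. Choose $\varepsilon=L/|\omega|$, where $Y\ge0$ and $L\ge1$ are fixed. The exponential in (13) is then bounded by $E=e^{2L+2XY}$. The $n$th iterate is at most $(E\eta)^n/n!$, where

$$
\eta[V]=\frac1{|\omega|}\int_{\gamma_\varepsilon}|V|\,|dx| .
$$

As long as $\eta$ is bounded, this has two consequences:

1. Both $m_\pm-1$ and $m_\pm'/\omega$ are $O(\eta)$. Hence $D=1+O(\eta)$, with $\eta$ the larger of its values for $V(\pm x)$.
2. Replacing $V$ by another potential $\tilde V$ with bounded $\eta$ changes $m_\pm$ and $m'_\pm/\omega$ by $O(\eta[V-\tilde V])$.

## V. Quasinormal modes

**Theorem 1.** *For $0<a<a_{\max}$, each scalar and each Dirac multipole has finitely many QNMs. For $a\le a_0$ they satisfy*

$$
|\omega|\le C\,[a^{-3}+(\ell+1)^3]\quad\text{(scalar)},\qquad |\omega|\le C(\ell+1)^3\quad\text{(Dirac)}, \tag{15}
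$$

*where $C$ depends only on $k$ and $a_0$. At fixed $\ell$, the number of Dirac modes is bounded uniformly for $0\le a\le a_0$.*

*Proof.* We treat large, small and intermediate frequencies in the closed fourth quadrant.

**Large frequencies.** Take $L=1$ and $Y=0$. For $0\le s<1$, the integral of $|z|^{s-2}$ along a line at distance $\varepsilon$ from the tip is $O(\varepsilon^{s-1})$. Thus (11) and (12) give

$$
|D-1|\le C\Big[(a^3|\omega|)^{-\delta}+\frac{\ell+1}{|\omega|^{1/3}}+\frac{(\ell+1)^2}{|\omega|^{2/3}}\Big] \tag{16}
$$

whenever the bracket is at most one. The first term is absent for the Dirac field. This proves (15).

**Small frequencies.** Fix $\ell$ and put $p=p_+$. Let $e(s)\simeq e^{is}$ and $j(s)$ be the Riccati–Hankel and Riccati–Bessel functions of order $p$, and set $\chi(x)=(1+|\omega x|^{-1})^p$.

We construct $\Psi_+$ on the ray $x=X+te^{-i\arg\omega}$, $t\ge0$. There $\operatorname{Im}(\omega x)$ is constant, and bounded for $|\omega|\le1$. The standard bounds $|e(\omega x)|\le C\chi$ and $|j(\omega x)|\le C|\omega x|/\chi$ imply that, for $y$ beyond $x$,

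$$
\frac{|j(\omega x)e(\omega y)-e(\omega x)j(\omega y)|}{|\omega|}\le C|y|\,\frac{\chi(x)}{\chi(y)} .
$$

The left side is the modulus of the Green function for the potential $p(p+1)/x^2$. By (9), $y[V-p(p+1)/y^2]$ is integrable. The Volterra series for $\Psi_+/\chi$ therefore has a majorant independent of $\omega$ and $a$.

By dominated convergence, $\omega^{p_+}\Psi_+$ tends, together with its derivative, to a nonzero multiple of the static solution $u_+\simeq x^{-p_+}$. Likewise $\omega^{p_-}\Psi_-$ tends to a nonzero multiple of $u_-\simeq|x|^{-p_-}$. The convergence is uniform in $\arg\omega$ and $a$, since all the data depend continuously on these parameters over a compact set.

The two static solutions are independent, because $u_+$ is bounded at $+\infty$ and $u_-$ is not. For the scalar field $V>0$ on the real axis, so $u_-$ is increasing and convex. For the Dirac field $u_-\propto\exp\int W\,dx$, which grows as $x^\kappa$. Hence $\omega^{1+p_++p_-}D$ has a nonzero limit, and a fixed neighbourhood of $\omega=0$ contains no QNMs.

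**Intermediate frequencies.** Take $\varepsilon=1$. The functions $D$ for $0\le a\le a_0$ are uniformly bounded on compact subsets of $-3\pi/4<\arg\omega<\pi/4$. No limit of them vanishes identically, since $|D|\ge1$ on the real axis. By the theorems of Montel and Hurwitz, the number of zeros in any such compact set is bounded uniformly in $a$. ∎

For Dirac fields the theorem includes $a=0$. The infinite extreme Dirac sequence predicted in [7] therefore does not occur on the physical sheet.

## VI. Analytic formula for high overtones

The scalar overtones missing from the physical sheet reappear when $D$ is continued through the cut from the right. They form a logarithmic chain of the kind known from potential scattering [15].

**Theorem 2.** *Fix $0<a<a_{\max}$ and $\ell$. For all large integers $n$, the continued scalar Jost function has a simple zero at*

$$
\omega_n=-\frac1{2\beta}\Big[\delta\ln\frac{\pi\delta a^3n}{2\beta}+\ln\frac{|\Gamma(-\delta)|}{\pi}\Big]-\frac{i\pi}{2\beta}\Big(n+\frac{1-\delta}{2}\Big)+O(n^{-\delta}). \tag{17}
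$$

Here $\delta=1/4$ for the de Sitter core, $\delta=1/5$ for the Minkowski core, and $\beta$ is given by (8).

*Proof.* Near the tip, inversion of (10) gives

$$
r=ia\Big[1+\frac12\Big(\frac{2iz}{\delta a^3}\Big)^{\delta}\big(1+O(z^\delta)\big)\Big].
$$

The root is positive for $\arg z=-\pi/2$. This is the only choice lying in $aG$, which near $ia$ is a wedge of opening $2\pi/(k+1)$ about the vertical. The inversion is valid in any sector of bounded opening.

Each compact part of the slit away from the tip can be crossed by solving $dr/dx=f$, since $R$ stays away from $0$ and $\infty$ there. The distant part is covered by the far sector. Thus $V$ continues from the right up to $\arg z=\pi/2+\theta_0$, for some $\theta_0>0$. By (3) and (9), on the part of this region with $\operatorname{Im}x\ge0$,

$$
V=V_0+O(|z|^{2\delta-2}),\qquad V_0=\frac{\delta(\delta-1)}{2z^2}\Big(\frac{2iz}{\delta a^3}\Big)^\delta. \tag{18}
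$$

The same argument applies to $V(-x)$. It gives the same leading term, because $\overline{V_0(-\bar z)}=V_0(z)$.

Consider large $|\omega|$ with $\operatorname{Im}\omega<0$, $\operatorname{Re}\omega\le0$ and $|e^{-2\beta\omega}|\le C|\omega|^\delta$. Put $\varepsilon=1/|\omega|$, and let the contour leave the vertical line at $\varepsilon+i\beta$ in the direction $e^{i(\pi/2+\theta_0)}$. On this contour $\eta=O(|\omega|^{-\delta})$.

In each iterate of (13) the exponentials belong to disjoint parts of the contour, so their total growth is at most $e^2|e^{-2\beta\omega}|$. All iterates beyond the first therefore contribute $O(|\omega|^\delta\eta^2)=O(|\omega|^{-\delta})$. The remainder in (18) contributes the same order. At $x=0$ we obtain

$$
m_\pm=1+b+O(|\omega|^{-\delta}),\qquad \frac{m_\pm'}{2i\omega}=-b+O(|\omega|^{-\delta}),\qquad b=\frac{e^{-2\beta\omega}}{2i\omega}\int e^{2i\omega z}V_0\,dz .
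$$

We may extend the integral from $z=-i\beta$ to infinity in the direction $e^{-i(\pi/2+\theta_0)}$, which changes $b$ by $O(1/|\omega|)$. With $t=2i\omega z$ it becomes Hankel's integral $\int e^tt^{\delta-2}dt=2\pi i/\Gamma(2-\delta)$. Hence, up to this error,

$$
b=\frac{i\pi}{\Gamma(-\delta)}\,(\delta a^3\omega)^{-\delta}e^{-2\beta\omega}.
$$

Equation (14) now gives $D=1-b^2+O(|\omega|^{-\delta})$. Solving $b^2=1$ and applying Rouché's theorem yields (17). ∎

## VII. Counting formula

To follow the spectrum as $a\to0$, we need a formula that is uniform in $\nu=a^3\omega$. It involves the equation

$$
\frac{d^2\phi}{d\zeta^2}+(\nu^2-U)\phi=0,\qquad U=\frac1\rho\frac{d^2\rho}{d\zeta^2},\qquad \zeta=\int_i^\rho t^2(1+t^{-2})^{k+1}dt, \tag{19}
$$

whose potential depends only on $k$. We use it for $|\zeta|\ge\zeta_1$, with $\zeta_1$ large, on the branch $\arg\rho\simeq(\arg\zeta+2\pi)/3$. The last integrand is even, so $\zeta(\rho)$ has no logarithm at infinity. Thus $\zeta^2U$ is analytic in $\zeta^{-1/3}$ and equals $-2/9$ at infinity.

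By the standard theory of irregular singular points [16], there are unique solutions

$$
\phi_j=e^{(-1)^ji\nu\zeta}\big[1+O(|\nu\zeta|^{-1})\big]
$$

in closed subsectors of $|\arg(\nu\zeta)-\pi/2-j\pi|<3\pi/2$. These estimates can be differentiated. The Stokes multiplier $S$ is defined by

$$
\phi_0=\phi_{-2}+S(\nu)\,\phi_{-1}. \tag{20}
$$

In the variable $s=\nu\zeta$, the potential is $s^{-2}$ times a bounded analytic function of $(\nu/s)^{1/3}$. The error terms are therefore uniform for bounded $\nu$, and $S$ is an entire function of $\nu^{1/3}$. At $\nu=0$ the potential is $-2/(9s^2)$, and the equation is solved by Hankel functions of order $1/6$. Their connection formula gives

$$
S(0)=-2i\cos\frac\pi6=-i\sqrt3 .
$$

**Theorem 3.** *Fix a scalar multipole $\ell$ and $K,Y>0$. Uniformly for large $|\omega|$ with $\operatorname{Im}\omega\le0$, $\operatorname{Re}\omega\ge-Y$ and $a^3|\omega|\le K$,*

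$$
D(\omega)=1-S(a^3\omega)^2\,e^{-4\beta\omega}+O(|\omega|^{-1/3}). \tag{21}
$$

*With the mass restored, the number of scalar modes obeys*

$$
N_\ell(a)=\big(c_k+o(1)\big)\Big(\frac Ma\Big)^3\quad(a\to0),\qquad c_k=4\,\operatorname{meas}\{\tau>0:|S(-i\tau)|>1\}. \tag{22}
$$

*The constant satisfies $0<c_k<\infty$ and is independent of $\ell$.*

*Proof of (21).* Take $L=\max(1,K\zeta_1)$, so that $|z|\ge\zeta_1a^3$ on $\gamma_\varepsilon$. We compare $V$ with $\tilde V=a^{-6}U(z/a^3)$, which is understood as $-2/(9z^2)$ for $a=0$.

On the part of the contour with $|z|<z_0$, the variable $w$ is large and $R^3\approx3z$. At the lower end of this part $\arg z\approx-\pi/2$, and the only cube root in the upper half-plane has $\arg R\approx\pi/2$. By continuity, the branch agrees with that of (19) along the whole of this part.

By (10) and Cauchy's estimate for the bounded function $\zeta^2U$, we have $P=z^2\tilde V+O(R)$. Then (11) gives $V-\tilde V=O(|z|^{-5/3})$ for $|z|<z_0$. Elsewhere both potentials are $O(|z|^{-2})$. Hence both have bounded $\eta$, and

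$$
\eta[V-\tilde V]=O(|\omega|^{-1/3}).
$$

The symmetry $\rho\to-\bar\rho$ gives $\overline{U(-\bar\zeta)}=U(\zeta)$. The same argument on the left of the slit therefore shows that the same $\tilde V$ approximates $V(-x)$.

For the potential $\tilde V$, equation (13) yields the solution $e^{-\beta\omega}\phi_0$. Near $x=0$ we have $\arg z\approx-\pi/2$, where the asymptotic forms of $\phi_{-2}$ and $\phi_{-1}$ both apply. By (20), this solution and its derivative agree with

$$
e^{i\omega x}+b\,e^{-i\omega x},\qquad b=S(a^3\omega)e^{-2\beta\omega},
$$

up to relative errors $O(1/|\omega|)$ in each term. The second consequence in Sec. IV and Eq. (14) give $D=1-b^2+O(|\omega|^{-1/3})$.

*Proof of (22).* By (15), all modes have $a^3|\omega|\le K$ for some $K$. By (21), those with large $|\omega|$ have bounded real part. By Sec. V, any fixed disc contains a bounded number of modes. It remains to count the zeros in a vertical strip.

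Consider a sequence with $a\to0$, $\sigma\to\infty$ and $a^3\sigma\to\tau\in[0,\infty)$. Pass to a subsequence on which $e^{4i\beta\sigma}\to e^{i\theta}$. Since $\beta\to2\pi$, Eq. (21) gives

$$
D(-i\sigma+\lambda)\to1-S(-i\tau)^2e^{i\theta}e^{-8\pi\lambda} \tag{23}
$$

locally uniformly in $\lambda$. If $S(-i\tau)=0$ the limit has no zeros. Otherwise its zeros are simple, have spacing $1/4$, and lie on the line

$$
\operatorname{Re}\lambda=\frac{1}{4\pi}\ln|S(-i\tau)| . \tag{24}
$$

If $|S(-i\tau)|>1$, Hurwitz's theorem produces QNMs with $a^3|\omega|\to\tau$. By (15), the set in (22) is therefore bounded. It has positive measure because $|S(0)|=\sqrt3$. Moreover, $|S(-i\tau)|^2-1$ is real analytic in $\tau^{1/3}$ and nonzero at $\tau=0$, so its zeros are isolated.

Fix an integer $J\ge2$ and divide the strip into windows $\sigma\le-\operatorname{Im}\omega<\sigma+J/4$. Along any sequence as above, Hurwitz's theorem shows that the number of QNMs in the window is eventually:

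- between $J-1$ and $J+1$, if $|S(-i\tau)|>1$;
- zero, if $|S(-i\tau)|<1$;
- at most $J+1$ in every case.

The last bound holds for every such sequence, so it is uniform for small $a$ and large $\sigma$. Each window covers an interval of length $a^3J/4$ in $\tau$. Summing over the windows and using bounded convergence, we obtain

$$
\Big(1-\frac1J\Big)c_k\le\liminf_{a\to0}a^3N_\ell\le\limsup_{a\to0}a^3N_\ell\le\Big(1+\frac1J\Big)c_k .
$$

Letting $J\to\infty$ proves (22). ∎

For $a=0$, Eq. (21) reads $D=1+3e^{-8\pi\omega}+O(|\omega|^{-1/3})$. This recovers the infinite sequence of [3,5], now with an error bound.

For small $a>0$, the overtones with $1\ll n\ll(M/a)^3$ still lie near $\operatorname{Re}\omega=\ln3/(8\pi M)$. At $n\sim(M/a)^3$ their real parts follow the curve (24). They belong to the physical sheet where $|S|>1$ and lie behind the cut where $|S|<1$.

## VIII. Conclusions

Every scalar and Dirac multipole of the extreme regular black holes (1) has a finite quasinormal spectrum. Regularization replaces the inverse-square singularity of the scalar potential at $r=0$ by weaker singularities at $r=\pm ia$. These reflect high-frequency waves too weakly to keep the overtones on the physical sheet. The scalar sequence continues behind the cut according to (17), and about $c_k(M/a)^3$ of its members remain as QNMs. The Dirac potential is only weakly singular even at $a=0$, so its number of modes stays bounded.

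Several problems remain. The constant $c_k$ is defined by (19)–(22), but we have not evaluated it. We have not treated $a=a_{\max}$, where the horizon is a fourth-order zero and (9) fails. The growth of $N_\ell$ with $\ell$ is also undetermined. Finally, coupled gravitational and electromagnetic perturbations involve derivatives of the nonlinear Lagrangian, which can introduce further complex singularities and require a separate analysis.
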